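\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\newcommand{\GF}{\mathrm{GF}}

\title{Counting the non-full-rank Steiner triple systems in two ways}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shi, Xu, and Krotov expressed the number of Steiner triple systems of given order and given $2$-rank or $3$-rank through the numbers of smaller triple systems and latin squares. We give a short self-contained proof of both formulas at once. It consists of one double count, of the pairs formed by a system and a full-rank matrix orthogonal to it, and one telescoping sum. No enumeration of subspaces and no M\"obius function is needed.
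\end{abstract}

\section{Introduction}

A \emph{Steiner triple system} of order $v$, or STS$(v)$, is a family $B$ of $3$-subsets (\emph{blocks}) of the point set $S=\{1,\ldots,v\}$ that covers each pair of points exactly once. For a prime $q$, the \emph{$q$-rank} of $B$ is the rank of its incidence matrix over $\GF(q)$. Systems are counted as families of subsets of $S$, not up to isomorphism.

Doyen, Hubaut, and Vandensavel \cite{DHV} showed that for $v>3$ only the primes $2$ and $3$ can give a rank below $v$. Assmus \cite{Assmus} described the binary codes of the systems of deficient rank. For $v=2^k-1$, the systems whose $2$-rank exceeds the minimum by $1$, $2$, and $3$ were counted by Tonchev \cite{Tonchev}, by V.\,Zinoviev and D.\,Zinoviev \cite{ZZ12}, and by D.\,Zinoviev \cite{Zin}, respectively. Jungnickel and Tonchev determined the parity check matrices over both fields \cite{JT18} and counted the systems lying in a fixed code \cite{JT19}. Finally, Shi, Xu, and Krotov \cite{SXK} found the number of systems of every order and every rank.

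The proof in \cite{SXK}, the only one we know, works in the poset of subspaces that are orthogonal to at least one system. It finds how many members of each dimension contain a given member, applies the M\"obius function of the subspace lattice to count the systems with a given dual space, and sums over the dual spaces. The two fields have separate chains of lemmas.

Our aim is to show that this poset can be bypassed. We count matrices rather than the spaces they generate. The number of relevant matrices is a multinomial coefficient, and the number of those orthogonal to a given system is a polynomial in the size of its dual space. Polynomial interpolation then isolates each rank. The argument is the same for both fields, and it gives the formulas of \cite{SXK} in a more compact form, see Theorem~\ref{th:main}.

Several ingredients are known, although we prove everything that we use. The statement of Lemma~\ref{l:balance} is due to \cite{DHV,JT18}, and our proof condenses the elementary one in \cite{SXK}. Lemma~\ref{l:Phi} is the decomposition of \cite{JT19}, which has precursors in \cite{Assmus,ZZ13}. The idea of recovering the distribution of a dimension $d$ from averages of polynomials in $q^d$ comes from number theory, see Heath-Brown \cite{HB}, Fouvry and Kl\"uners \cite{FK}, and the survey \cite{Wood}. Proposition~\ref{p:newton} is the Newton form of a Lagrange polynomial; for $i=0$, an equivalent telescoping identity is used by Sawin \cite[Sect.~2]{Sawin}. What we add is the double count that brings this method to triple systems, and the common treatment of the two fields.

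Section~\ref{s:def} fixes the notation and records two elementary facts. Section~\ref{s:main} contains the proof. In Section~\ref{s:concl}, we make two further observations.

\section{Definitions and notations}\label{s:def}

Throughout, $q\in\{2,3\}$, $v\ge1$, and
$$
n=v+1 \ \text{ if } q=2,\qquad n=v \ \text{ if } q=3.
$$

\paragraph{Orthogonality.}
For an STS$(v)$ $B$, let $C(B)$ be the space of all $c\in\GF(q)^n$ such that $c_n=0$ and $c_x+c_y+c_z=0$ for every block $\{x,y,z\}$. Put $d(B)=\dim C(B)$. If $q=2$, then $C(B)$ is the dual space of $B$ with a zero coordinate appended. If $q=3$, then the dual space contains the all-one vector, so $C(B)$ is a hyperplane in it. In both cases,
\begin{equation}\label{eq:rank}
\text{the $q$-rank of $B$ is } n-1-d(B).
\end{equation}
A matrix is \emph{orthogonal} to $B$ if its rows lie in $C(B)$. A $j\times n$ matrix over $\GF(q)$ is \emph{balanced} if its last column is zero and every vector of $\GF(q)^j$ occurs exactly $n/q^j$ times as a column. For $j=0$ there is one matrix, and it is balanced.

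\paragraph{The Steiner operation.}
On $\{1,\ldots,n\}$, put $x\circ y=z$ whenever $\{x,y,z\}\in B$. Complete the definition by $x\circ x=x$ if $q=3$, and by $x\circ x=n$, $x\circ n=n\circ x=x$ if $q=2$. These are the usual Steiner quasigroup and Steiner loop of $B$. For all $x,y$ and all $c\in C(B)$, the definitions give
\begin{equation}\label{eq:op}
(x\circ y)\circ y=x,\qquad c_{x\circ y}=-c_x-c_y .
\end{equation}

\paragraph{Latin squares.}
Let $\Psi_u$, $\Lambda_u$, and $\Pi_u$ be the numbers of Steiner triple systems, latin squares, and symmetric latin squares of order $u$, with $\Psi_0=\Pi_0=1$. The next fact is standard.

\begin{proposition}\label{p:sym}
For even $m$, the complete graph $K_m$ has exactly $\Pi_{m-1}$ proper edge colorings with $m-1$ given colors.
\end{proposition}

\begin{proof}
Encode a coloring by the symmetric array of order $m-1$ that has the color of $\{x,y\}$ in the cell $(x,y)$, $x\ne y$, and the color of $\{x,m\}$ in the cell $(x,x)$. The array is latin if and only if the coloring is proper at the vertices $1,\ldots,m-1$. In that case it is also proper at $m$. Indeed, each color fills an odd number $m-1$ of cells, so by symmetry it appears on the diagonal.
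\end{proof}

\paragraph{Interpolation coefficients.}
For $0\le i\le j$, denote
$$
P_j(y)=\prod_{t=0}^{j-1}(y-q^t),\qquad
W_{i,j}=\prod_{0\le t\le j,\ t\ne i}(q^i-q^t).
$$

\begin{proposition}\label{p:newton}
For $0\le i\le r$, we have
$$
\sum_{j=i}^{r}\frac{P_j(y)}{W_{i,j}}=\prod_{0\le t\le r,\ t\ne i}\frac{y-q^t}{q^i-q^t}.
$$
In particular, at $y=q^d$ with $d\in\{0,\ldots,r\}$, the sum is $1$ if $d=i$ and $0$ otherwise.
\end{proposition}

\begin{proof}
Call the product $L_r$. Then $L_i=P_i(y)/W_{i,i}$, and for $j>i$
\[
L_j-L_{j-1}=L_{j-1}\cdot\frac{y-q^i}{q^i-q^j}=\frac{P_j(y)}{W_{i,j}}.\qedhere
\]
\end{proof}

\section{Non-full-rank STS}\label{s:main}

\begin{lemma}\label{l:balance}
Every $j\times n$ matrix of rank $j$ that is orthogonal to an STS$(v)$ is balanced. In particular, $q^j$ divides $n$.
\end{lemma}

\begin{proof}
Let $M_1,\ldots,M_n$ be the columns, so $M_n=0$. By \eqref{eq:op}, for every $y$ the map $x\mapsto(x\circ y)\circ n$ is a permutation, and
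$$
M_{(x\circ y)\circ n}=M_x+M_y .
$$
Thus the multiset of columns is invariant under translation by any column. The columns generate the group $\GF(q)^j$, so this multiset is invariant under all translations.
\end{proof}

\begin{lemma}\label{l:Phi}
A balanced $j\times n$ matrix is orthogonal to exactly $\Phi_j$ systems STS$(v)$, where, with $Q=q^j$ and $m=n/Q$,
$$
\Phi_j=\begin{cases}
\Psi_m^{Q}\,\Lambda_m^{Q(Q-1)/6} & \text{if } q=3,\\[1mm]
\Psi_{m-1}\,\Pi_{m-1}^{Q-1}\,\Lambda_m^{(Q-1)(Q-2)/6} & \text{if } q=2.
\end{cases}
$$
\end{lemma}

\begin{proof}
Let $G_a$ be the set of points of $S$ whose column is $a$. Then $|G_a|=m$, except that $|G_0|=m-1$ if $q=2$. The \emph{type} of a set of points is the multiset of its columns. The matrix is orthogonal to $B$ if and only if the type of every block has zero sum. The type $\{a,b\}$ of a pair lies in exactly one zero-sum type of size three, namely $\{a,b,-a-b\}$. So, to choose $B$ is to choose, independently for each such type $\tau$, a family of triples of type $\tau$ that covers exactly once every pair whose type lies in $\tau$. There are three cases.
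\begin{itemize}
\item $\tau=\{a,a,a\}$. The family is an STS on $G_a$. Here $a$ is arbitrary if $q=3$, and $a=0$ if $q=2$.

\item $\tau=\{a,b,c\}$ with distinct $a,b,c$. Such a type is determined by any two of its elements, which can be any distinct vectors if $q=3$ and any distinct nonzero vectors if $q=2$. Hence there are $Q(Q-1)/6$ or $(Q-1)(Q-2)/6$ such types, respectively. The family is a latin square of order $m$ with rows $G_a$, columns $G_b$, and symbols $G_c$.

\item $\tau=\{a,a,c\}$ with $c\ne a$. Since $c=-2a$, this means that $q=2$, $c=0$, and $a\ne0$; there are $Q-1$ such types. The family is a proper edge coloring of the complete graph on $G_a$, with $G_0$ as the set of colors. It can be chosen in $\Pi_{m-1}$ ways if $m$ is even (Proposition~\ref{p:sym}) or $m=1$.
\end{itemize}
Multiplying the numbers of choices gives $\Phi_j$, unless $q=2$ and $m>1$ is odd. In that case there is no STS on $G_0$, because the blocks through a point pair off the other points. So both the number of systems and $\Phi_j$ are zero.
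\end{proof}

\begin{theorem}\label{th:main}
Let $q^k$ be the largest power of $q$ that divides $n$. Every STS$(v)$ has $q$-rank $n-1-i$ for some $i\in\{0,\ldots,k\}$. For each such $i$, the number of STS$(v)$ of $q$-rank $n-1-i$ is
\begin{equation}\label{eq:main}
N_i=\sum_{j=i}^{k}\frac{A_j}{W_{i,j}},\qquad\text{where}\quad
A_j=\frac{n!\,\Phi_j}{q^j\,\bigl((n/q^j)!\bigr)^{q^j}} .
\end{equation}
\end{theorem}

\begin{proof}
Lemma~\ref{l:balance}, applied to a basis of $C(B)$, gives $d(B)\le k$. With \eqref{eq:rank}, this is the first claim.

For $0\le j\le k$, we count the pairs $(B,M)$ where $B$ is an STS$(v)$ and $M$ is a $j\times n$ matrix of rank $j$ orthogonal to $B$. Given $B$, the $j$ independent rows can be picked from $C(B)$ in $P_j(q^{d(B)})$ ways. On the other hand, $M$ must be balanced by Lemma~\ref{l:balance}. With $Q=q^j$ and $m=n/Q$, there are
$$
\frac{(n-1)!}{(m-1)!\,(m!)^{Q-1}}=\frac{n!}{Q\,(m!)^{Q}}
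$$
balanced matrices. Each has rank $j$ and, by Lemma~\ref{l:Phi}, occurs in $\Phi_j$ pairs. Therefore
\begin{equation}\label{eq:moment}
\sum_B P_j\bigl(q^{d(B)}\bigr)=A_j .
\end{equation}
Divide \eqref{eq:moment} by $W_{i,j}$ and sum over $j=i,\ldots,k$. By Proposition~\ref{p:newton}, a system $B$ contributes $1$ to the left side if $d(B)=i$, and $0$ otherwise.
\end{proof}

It remains to match the notation of \cite{SXK}. The next statement is the main theorem of Section~3 of that paper if $q=3$, $n=v$, and the main theorem of its Section~4 if $q=2$, $n=w$.

\begin{corollary}[Shi, Xu, and Krotov]\label{c:SXK}
For $0\le i\le k$, the number of STS$(v)$ of $q$-rank $n-1-i$ is
$$
\Gamma_{0,i}\sum_{j=i}^k\Gamma_{i,j}\,\mu_{j-i}\,\Phi_j,
$$
where $\mu_l=(-1)^lq^{\binom l2}$ and
$$
\Gamma_{i,j}=\frac{\bigl((n/q^i)!\bigr)^{q^i}}
{q^{(j-i)(j+i+1)/2}\,\bigl((n/q^j)!\bigr)^{q^j}\prod_{s=1}^{j-i}(q^s-1)} .
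$$
\end{corollary}

\begin{proof}
Put $l=j-i$ and $R=\prod_{s=1}^{i}(q^s-1)\prod_{s=1}^{l}(q^s-1)$. From the definitions,
$$
W_{i,j}=(-1)^l q^{\binom i2+il}R,\qquad
\Gamma_{0,i}\Gamma_{i,j}=\frac{n!}{q^{j(j+1)/2}\,\bigl((n/q^j)!\bigr)^{q^j}R}.
$$
Since $j(j+1)/2-\binom l2=j+\binom i2+il$, the sum agrees with \eqref{eq:main} term by term.
\end{proof}

\begin{example}
Let $q=3$, $v=27$, $i=2$. From $\Psi_1=\Psi_3=\Lambda_1=1$ and $\Lambda_3=12$ we get $A_2=27!\cdot12^{12}/(9\cdot6^9)$ and $A_3=27!/27$. Also, $W_{2,2}=48$ and $W_{2,3}=-864$. So the number of STS$(27)$ of $3$-rank $24$ is
$$
\frac{27!\,(2^{16}\cdot3^6-1)}{23328}=22\,300\,404\,167\,684\,260\,773\,163\,008\,000\,000 .
$$
This is the value that \cite{SXK} extracts from the computer classification \cite{JMTW}.
\end{example}

\section{Concluding remarks}\label{s:concl}

The proof also shows what happens when the sum in \eqref{eq:main} is cut short. For $d>r$, the product in Proposition~\ref{p:newton} has sign $(-1)^{r-i}$ at $y=q^d$. So, for $i\le r\le k$, the partial sum $\sum_{j=i}^{r}A_j/W_{i,j}$ is at least $N_i$ if $r-i$ is even, and at most $N_i$ if $r-i$ is odd. These are inequalities of Bonferroni type; compare \cite[Sect.~2]{Sawin}.

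Shi, Xu, and Krotov also prove that no STS$(v)$ with $v>3$ has both $2$-rank below $v$ and $3$-rank below $v-1$. Their argument needs only Lemma~\ref{l:balance}, and we recall it for completeness. Suppose that $C(B)$ has a nonzero vector $c$ for $q=2$ and a nonzero vector $c'$ for $q=3$. Then $3$ divides $v$, and the zeros of $c$ in $S$ form a subsystem of order $(v-1)/2$. This order is not divisible by $3$, so the ternary dual space of the subsystem consists of the constant vectors. Hence $c'$ is constant on the subsystem. As $c'$ takes each value $v/3$ times, we get $(v-1)/2\le v/3$, that is, $v\le3$.

\end{document}
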